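\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Bc}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Time ordered products and $S$-operators\\ in arbitrary Wightman theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent {\bf Abstract.}
The dynamical C*-algebras of Buchholz and Fredenhagen are generated by Bogoliubov's $S$-operators. Whether a given quantum field theory has such operators, even as formal power series, is the old question of whether the Wightman axioms imply the existence of sharp time ordered products. It is shown that every scalar Wightman field, in any number of dimensions, has translation covariant time ordered products of all orders. They act on a common invariant domain and satisfy causal factorization and unitarity exactly. No energy bounds, phase space conditions or operator product expansions are assumed, since the required local counterterms can be obtained from the spectrum condition. The products are strictly localizable ultradistributions, and this cannot be avoided in general: a Wightman field in two dimensions with unique vacuum is exhibited whose time ordered products do not exist as distributions. Covariance under boosts and convergence of the series are not established.}

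\section{Introduction}

A relativistic quantum field theory can be described in two ways. One may list its local fields and their correlation functions, as in the framework of Wightman \cite{SW}. Or one may record how the system responds if its dynamics is changed in a bounded region. The second description goes back to Bogoliubov \cite{BS}. It assigns a unitary $S$-operator to each such perturbation and expresses Einstein causality as a factorization rule for these operators. Renormalization theory in the form given by Epstein and Glaser \cite{EG} rests on it.

\medskip
Buchholz and Fredenhagen \cite{BF19} have turned this description into a definition. They generate a C*-algebra by abstract $S$-operators, subject to causal factorization and to a relation involving the Lagrangean, and they propose to search for interacting theories among its representations. This presupposes that the theories one is searching for do have $S$-operators. The evidence comes from perturbation theory around free fields \cite{EG,BrFr}, from quadratic perturbations \cite{BF20}, and from models in low dimensions \cite{Wr,BaRe}. For a general quantum field it has not been known whether $S$-operators exist even as formal power series.

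\medskip
The coefficients of these series are the time ordered products of the field. Their existence is one of the oldest problems of axiomatic field theory. Steinmann \cite{St} treated vacuum expectation values of low order. Collision theory gets by with smooth substitutes for the step functions \cite{He}, but these violate causal factorization. In the general analysis of $n$-point functions, sharp products were therefore added as a separate assumption, cf.\ \cite{EGS}. Eckmann and Epstein \cite{EE} derived them from a strengthened form of the Euclidean axioms, which includes growth conditions and information about coinciding points. To our knowledge, neither a proof from the Wightman axioms nor a counterexample has been given.

\medskip
There are two obstacles. The singularities at coinciding points may become worse from one state to the next, so there is no power counting. And whatever is subtracted at coinciding points must itself be a local field. For free fields the Wick polynomials serve this purpose. Under phase space conditions one has a supply of fields which approximate all operators in small regions \cite{HO,Bo}. The Wightman axioms do not seem to provide anything comparable.

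\medskip
We show that both obstacles can be overcome for every Wightman field if one works with test functions which are slightly smoother than usual. These still have arbitrarily small supports, so the products are strictly localizable in the sense of Jaffe \cite{Ja}. We also show that the first obstacle is real: with ordinary test functions the problem has a negative answer.

\medskip
Our main tool is the observation that an entire function of order less than one can decay rapidly on a proper convex cone. In position space such a function is concentrated at a point. In momentum space it damps the energies of the intermediate states in a product of fields, which are bounded from below. It therefore turns the product into a pointlike composite field. These fields approximate products at short distances with great precision, which may be viewed as a quantitative relative of the Reeh-Schlieder theorem. We subtract them scale by scale, as in Mittag-Leffler's theorem on meromorphic functions. The remaining combinatorics is that of Epstein and Glaser, in the geometric form due to Stora \cite{PS,BrFr}.

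\medskip
The limits of these results should be stated at the outset. The $S$-operators are formal power series, so we neither construct new interacting theories nor states on the dynamical C*-algebras. And while the products are covariant under translations and rotations, we have not been able to prove that they can be made covariant under boosts.

\medskip
The next section fixes the setting and states the two theorems. In Sect.~3 we enlarge the algebra of fields by the composite fields just mentioned. The time ordered products are constructed in Sect.~4, and Sect.~5 relates them to the framework of \cite{BF19}. The counterexample is given in Sect.~6, followed by a summary. The basic approximation estimate is proved in the appendix.

\section{Fields and time ordering}

Let $\Mc=\RR^d$, $d\geq2$, be Minkowski space with closed forward lightcone $V_+$. We write $|\cdot|$ for Euclidean norms and put $\widehat f(p)\doteq\int\! dx\,e^{ipx}f(x)$. We consider a hermitian scalar Wightman field $\phi$ on a Hilbert space $\Hc$ with cyclic vacuum vector $\Omega$ and translations $U(x)$. Of the axioms we need only temperedness, translation covariance, the spectrum condition and locality.

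\medskip
Our test function space $\Tc$ consists of the functions $f$ of compact support for which
\[
\|f\|_\theta\doteq\int\! dk\,|\widehat f(k)|\,e^{|k|^\theta}<\infty\qquad\text{for all }\theta<1 .
\]
It is the intersection of all non-quasianalytic Gevrey classes. Continuity refers to these norms, the supports being kept in a compact set. We use the following standard facts, cf.\ \cite{Bj}. The space $\Tc$ is dense in $C_c^\infty$, contains partitions of unity, and satisfies $\|fg\|_\theta\leq c\,\|f\|_\theta\|g\|_\theta$. Product functions are total in it. Multiplying a fixed $f\in\Tc$ by functions which are holomorphic and uniformly bounded in a fixed complex neighbourhood of $\supp f$ gives a bounded subset of $\Tc$. Finally, if $f\in\Tc$ has support in $|x|<R$, then for complex $p$ and all $\theta<1$
\begin{equation}\label{PW}
|\widehat f(p)|\leq C_\theta\exp\big(R\,|\im p|-|p|^\theta\big).
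\end{equation}

The constants $c,C$ may change from line to line. We shall often trade a constant factor in front of a power for a slightly larger exponent and an additive constant. For $0<\theta<\theta'<1$ there is some $\kappa$ such that
\begin{equation}\label{scale}
|w|^\theta\leq|rw|^{\theta'}+r^{-\kappa}+1\qquad\text{for all }w\text{ and }r>0 .
\end{equation}
Hence $\|\chi(\,\cdot\,/r)\|_\theta\leq C\exp(r^{-\kappa})$, uniformly for $\chi$ in a bounded subset of $\Tc$.

\medskip
For a non-empty proper subset $I\subset\{1,\dots,n\}$ with complement $I^c$, let $C_I\subset\Mc^n$ be the open set of configurations with $x_i\notin x_j-V_+$ for all $i\in I$, $j\in I^c$. These sets cover the complement of the diagonal $x_1=\dots=x_n$: one picks a point with maximal time coordinate and takes for $I$ the indices of all points equal to it. We abbreviate $T_{|I|}(x_i,\,i\in I)$ by $T(I)$, and put $T(\emptyset)\doteq1$ and $T_n^*(f)\doteq T_n(\overline f)^*$.

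\medskip\noindent
\textbf{Definition:} A \emph{system of time ordered products} for $\phi$ consists of a dense, translation invariant domain $D\ni\Omega$ and operators $T_n(f)$, $f\in\Tc(\Mc^n)$, which map $D$ into itself together with their adjoints. Their matrix elements are linear and continuous in $f$, and\\[1mm]
(i) $T_1=\phi$, and $T_n$ is symmetric in its arguments and translation covariant,\\[1mm]
(ii) $T(\{1,\dots,n\})=T(I)\,T(I^c)$ on $C_I$,\\[1mm]
(iii) $\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,T^*(I)\,T(I^c)=0$ for $n\geq1$,\\[1mm]
(iv) $T(I)$ and $T(J)$ commute where all $x_i$, $i\in I$, are spacelike to all $x_j$, $j\in J$.

\medskip
Condition (ii) is sharp causal factorization, and (iii) expresses the unitarity of the generating series. We shall prove the following two statements.

\medskip\noindent
\textbf{Theorem 1:} \emph{Every hermitian scalar Wightman field in $d\geq2$ dimensions has a system of time ordered products on its own Hilbert space.}

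\medskip\noindent
\textbf{Theorem 2:} \emph{In $d=2$ there is a hermitian scalar field $\phi$ which satisfies all Wightman axioms, including uniqueness of the vacuum, and admits no operator valued distribution $T_2$ on $C_c^\infty(\Mc^2)$ with the following properties: $T_2$, $T_2^*$ and $\phi$ act on a common invariant domain containing $\Omega$; $T_2$ is the time ordered product of $\phi(x)$ and $\phi(y)$ where $x^0\neq y^0$; and $T_2$ commutes with $\phi$ at spacelike distances.}

\section{The extended field algebra}

For $p=(p_1,\dots,p_n)\in\CC^{dn}$ we put $q_j\doteq p_j+\dots+p_n$. By translation invariance and the spectrum condition, the Wightman functions have the form $W_n(f)=\widetilde W_n(\widehat f\,)$, where $\widetilde W_n$ is a tempered distribution with support in the cone
\[
\Gamma_n\doteq\{p\in\RR^{dn}:\ q_1=0,\ \ q_2,\dots,q_n\in V_+\}.
\]
So $W_n(f)$ depends only on the behaviour of $\widehat f$ near $\Gamma_n$, whereas the localization of $f$ is determined by the growth of $\widehat f$ in imaginary directions. This leaves room for a larger class of functions. Let $e(p)$ be the distance of $p\in\CC^{dn}$ from $\Gamma_n$. Note that $e(p)\leq|p|$ and $|q_1|\leq c\,e(p)$.

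\medskip\noindent
\textbf{Definition:} An entire function $F$ on $\CC^{dn}$ is a \emph{symbol of radius} $r\geq0$ if, for some $0<\sigma<\rho<1$,
\[
\|F\|_{r,\rho,\sigma}\doteq\sup_p\,|F(p)|\exp\big(-r\,|\im p|-e(p)^\rho+|p|^\sigma\big)<\infty .
\]
Symbols of radius $0$ are called \emph{pointlike}.

\medskip
Up to constant factors, these norms decrease if $r$ or $\rho$ is increased or $\sigma$ is decreased. If $p=(p',p'')$ is split into two consecutive groups with total momenta $q'$ and $q''$, then
\begin{equation}\label{split}
e(p')+e(p'')\leq c\,\big(e(p)+|q''|\big).
\end{equation}
To see this, let $(\gamma',\gamma'')\in\Gamma_n$ be closest to $p$ and let $s$ be the total momentum of $\gamma''$, so that $|s|\leq|q''|+c\,e(p)$. Adding $s$ to the last entry of $\gamma'$ and subtracting it from the first entry of $\gamma''$ gives points of the two smaller cones.

\subsection{Representation and locality}

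Let $\Bc$ be the linear span of $1$ and of all entire functions $G$ on the spaces $\CC^{dn}$ for which there exist $r,\rho,\sigma$ such that, for \emph{every} $\theta<1$,
\begin{equation}\label{B}
|G(p)|\leq C_\theta\exp\big(r\,|\im p|+e(p)^\rho-|p|^\sigma-|q_1|^\theta\big).
\end{equation}
This space contains the Fourier transforms of the functions in $\Tc(\Mc^n)$. It is stable under the involution $G^*(p)\doteq\overline{G(-\overline p_n,\dots,-\overline p_1)}$, since $\Gamma_n$ is invariant under the reflection involved. It is also stable under tensor products. For by \eqref{split}, the term $e(p')^\rho+e(p'')^\rho$ is at most $c\,(e(p)^\rho+|q''|^\rho)$, and $c\,|q''|^\rho$ is absorbed by the decay in $q''$ if $\theta>\rho$. Thus $\Bc$ is a *-algebra.

\medskip
By Cauchy's estimates, each $G\in\Bc$ decays rapidly with all its derivatives in a real neighbourhood of $\Gamma_n$ of fixed width. Multiplying it by a cutoff function with bounded derivatives, which is $1$ near $\Gamma_n$, we can define $W(G)\doteq\widetilde W_n(G)$. This functional is continuous for the symbol norms. Moreover, $W(G_\nu)\to W(G)$ whenever $G_\nu\to G$ locally uniformly and one of these norms stays bounded.

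\medskip
Pick a real $g\in\Tc(\Mc)$ with integral $1$ and support in the open unit ball, and put
\[
G^\varepsilon(p)\doteq G(p)\,\widehat g(\varepsilon p_1)\cdots\widehat g(\varepsilon p_n).
\]
If $G$ is a symbol of radius $r$, then by \eqref{PW} and the Paley-Wiener theorem $G^\varepsilon$ is the Fourier transform of a test function with support in $|x|\leq r+c\,\varepsilon$. The map $G\mapsto G^\varepsilon$ respects products and adjoints. For $G\in\Bc$ and $\varepsilon\to0$ one has $G^\varepsilon\to G$ locally uniformly, with uniform bounds \eqref{B}. Hence
\[
W(G^{\varepsilon\,*}\otimes G^{\varepsilon'})\to W(G^*\otimes G)\qquad\text{as }\varepsilon,\varepsilon'\to0 .
\]
So $W$ is positive on $\Bc$, and the vectors created from $\Omega$ by the field polynomials corresponding to $G^\varepsilon$ converge in $\Hc$. The GNS representation of $(\Bc,W)$ therefore acts on a dense domain $D\subset\Hc$. We denote it by $G\mapsto\phi(G)$. It extends the action of the field polynomials smeared with functions in $\Tc$, and
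\[
U(x)\,\phi(G)\,U(-x)=\phi(e^{iq_1x}G).
\]

We say that $\phi(G)$ is \emph{localized} in an open ball $B\subset\Mc$ if, for all small $\varepsilon$, $G^\varepsilon$ is the Fourier transform of a function with support in $B^n$. Operators localized in spacelike separated balls commute on $D$, since their approximants do.

\subsection{Pointlike approximation}

If $A$ is a pointlike symbol and $f\in\Tc(\Mc)$, the operator $\phi(\widehat f(q_1)A)$ is localized in every open ball containing $\supp f$. So each pointlike symbol defines a local composite field. The next statement says that there are enough of them. Its proof is given in the appendix.

\medskip\noindent
\textbf{Lemma:} \emph{Given $n\geq2$, $\,0<\sigma<\rho<1$ and $\kappa>0$, there exist $0<\sigma'<\sigma$, $\,\rho<\rho'<1$, constants $K,C,r_0>0$, and linear maps $A_r$, $0<r\leq r_0$, such that}
\begin{align}
\|A_rF\|_{0,\rho',\sigma'}&\leq C\exp(r^{-K})\,\|F\|_{r,\rho,\sigma}\,,\label{L1}\\
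\|F-A_rF\|_{r,\rho',\sigma'}&\leq C\exp(-r^{-\kappa})\,\|F\|_{r,\rho,\sigma}\,.\label{L2}
\end{align}

The essential point is that $\kappa$ may be chosen arbitrarily large. The price is an exponent $\rho'$ which is closer to $1$, but still smaller than $1$.

\section{Construction of the time ordered products}

We turn to the proof of Theorem 1. We write configurations as $(x+\xi_1,\dots,x+\xi_n)$, where $x$ is the center of mass and $\xi$ lies in $X_n\doteq\{\xi\in\Mc^n:\sum\xi_i=0\}$. The measure on $X_n$ is normalized such that $dx\,d\xi=dx_1\cdots dx_n$.

\medskip\noindent
\textbf{Definition:} A linear map $t$ from $\Tc(X_n)$ into the symbols on $\CC^{dn}$ is \emph{admissible} if there exist $a,\kappa>0$, $\,0<\sigma<\rho<1$ and $\theta<1$ such that
\begin{equation}\label{adm}
\|t(h)\|_{ar,\rho,\sigma}\leq C(r)\exp(r^{-\kappa})\,\|h\|_\theta\qquad\text{if }\supp h\subset\{|\xi|\leq r\},
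\end{equation}
where $C(r)$ stays bounded for bounded $r$.

\medskip
Given an admissible $t$ and $f\in\Tc(\Mc^n)$, we put $f_x(\xi)\doteq f(x+\xi_1,\dots,x+\xi_n)$ and
\[
T(f)\doteq\phi\Big(\int\! dx\,e^{iq_1x}\,t(f_x)\Big).
\]
The argument of $\phi$ lies in $\Bc$. Indeed, by \eqref{PW} the $\theta$-norm of $\int\! dx\,e^{iq_1x}f_x$ is at most $C\exp(R\,|\im q_1|-|q_1|^{\theta'})$ for every $\theta'<1$. The operators $T(f)$ depend continuously on $f$ and are translation covariant. If $\supp f\subset B^n$ for a ball $B$ of radius $r$, then $T(f)$ is localized in the concentric ball of radius $cr$. The field itself corresponds to $X_1=\{0\}$ and the symbol $1$. Admissibility is preserved under linear combinations, adjoints and permutations of the variables.

\medskip
It is also preserved under products. Let $t'$ and $t''$ be admissible, with $k$ and $l$ variables, and $k+l=n$. We use as coordinates on $X_n$ the relative coordinates $\xi',\xi''$ of the two groups and the difference $y$ of their centers of mass. The operator product $T'T''$ then corresponds to
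\[
t(h'\otimes h''\otimes u)(p)=t'(h')(p')\;t''(h'')(p'')\;\widehat u(Y),\qquad Y\doteq\tfrac ln\,q_1-q'' .
\]
By \eqref{split} we have $e(p')+e(p'')\leq c\,(e(p)+|Y|)$. A general $h$ with support in $|\xi|\leq r$ is written as a Fourier integral of plane waves $e_w$, multiplied by cutoff functions $\chi(\xi'/r)\chi(\xi''/r)\chi(y/r)$ in $\Tc$ whose product is $1$ on that ball. For the resulting factors, \eqref{PW} and \eqref{scale} give, for any $\theta<1$ and suitable $\kappa$,
\begin{align*}
\|h'\|_\theta\,,\ \|h''\|_\theta&\leq C\exp\big(r^{-\kappa}+c\,|w|^\theta\big),\\
|\widehat u(Y)|&\leq C(r)\exp\big(r^{-\kappa}+c\,|w|^\theta+cr\,|\im Y|-|Y|^\theta\big).
\end{align*}
We choose $\theta$ larger than the exponents $\rho$ of the two factors. Then the decay in $Y$ absorbs the term $c\,|Y|^\rho$. Integrating over $w$, we obtain \eqref{adm} for $t$ with new constants.

\medskip
Now let $n\geq2$ and assume that $T_1,\dots,T_{n-1}$ have been obtained from admissible maps and satisfy (i) to (iv). Let $t_I$ be the admissible map corresponding to $T(I)T(I^c)$. These operator products agree on the overlaps $C_I\cap C_J$. For there one has, by (ii) in lower order,
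\[
T(I)\,T(I^c)=T(I\cap J)\;T(I\cap J^c)\;T(I^c\cap J)\;T(I^c\cap J^c),
\]
and the two factors in the middle refer to spacelike separated points, so they commute by (iv). Thus $T_n$ is already determined outside the diagonal, and we have to extend it.

\medskip
We choose $\psi\in\Tc(X_n)$ with support in $1/2\leq|\xi|\leq2$ such that $\sum_{j\in\mathbb Z}\psi(\xi/r_j)=1$ for $\xi\neq0$, where $r_j\doteq2^{-j}$. We decompose $\psi=\sum_I\psi_I$ with $\supp\psi_I\subset C_I$. The contribution of the scale $r_j$ is
\[
t^{(j)}(u)\doteq\sum_I t_I\big(\psi_I(\,\cdot\,/r_j)\,u\big).
\]
By the facts collected in Sect.~2 there are $a,\rho,\sigma,\theta$ and $\kappa\geq1$ such that, for all $j\geq1$,
\begin{equation}\label{tj}
\|t^{(j)}(u)\|_{ar_j,\rho,\sigma}\leq C\exp(r_j^{-\kappa})\cdot
\begin{cases}
\|u\|_\theta&\text{if }u\in\Tc,\\
\exp(|w|^\theta)&\text{if }u=e_w,\\
\sup_{|\xi|\leq3r_j}|u(\xi)|&\text{if $u$ is entire.}
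\end{cases}
\end{equation}
In the last case the supremum is taken over complex $\xi$.

\medskip
Let $h_j$ be the Taylor polynomial of $h$ at $\xi=0$ of degree less than $N_j\doteq\lceil r_j^{-\kappa-1}\rceil$. We claim that, for some $\theta'\in(\theta,1)$ and all $j\geq1$,
\begin{equation}\label{rem}
\|t^{(j)}(h-h_j)\|_{ar_j,\rho,\sigma}\leq C\exp(-1/r_j)\,\|h\|_{\theta'}\,.
\end{equation}
It suffices to prove this for $h=e_w$, with $\exp(|w|^{\theta'})$ in place of $\|h\|_{\theta'}$, and to integrate over $w$. If $3r_j|w|\leq N_j/\mathrm e^2$, then $|h-h_j|\leq2\exp(-N_j)$ on the complex ball of radius $3r_j$, and the third bound in \eqref{tj} gives the claim. Otherwise $r_j^{-\kappa-2}\leq c\,|w|$. Then $1/r_j$, $r_j^{-\kappa}$ and $N_j$ are all bounded by $c\,|w|^{\theta_1}$, where $\theta_1\doteq(\kappa+1)/(\kappa+2)$. We apply the second bound in \eqref{tj} to $h$. We apply the third one to $h_j$, which is bounded on the ball by $(1+3|w|)^{N_j}$. This proves \eqref{rem} for any $\theta'>\max(\theta,\theta_1)$. Together with the first bound in \eqref{tj}, it implies
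\begin{equation}\label{tay}
\|t^{(j)}(h_j)\|_{ar_j,\rho,\sigma}\leq C\exp(r_j^{-\kappa})\,\|h\|_{\theta'}\,.
\end{equation}

We apply the lemma with exponent $\kappa+2$, fix $j_0\geq1$ with $ar_{j_0}\leq r_0$, and define
\begin{equation}\label{def}
t_n(h)\doteq\sum_{j<j_0}t^{(j)}(h)+\sum_{j\geq j_0}\Big(t^{(j)}(h)-A_{ar_j}\,t^{(j)}(h_j)\Big).
\end{equation}
The subtracted terms are pointlike and depend only on the derivatives of $h$ at $0$. The $j$-th term of the second sum equals $t^{(j)}(h-h_j)+(1-A_{ar_j})\,t^{(j)}(h_j)$. By \eqref{rem}, \eqref{tay} and \eqref{L2}, its norm $\|\cdot\|_{ar_j,\rho',\sigma'}$ is at most $C\exp(-1/r_j)\,\|h\|_{\theta'}$. So the series converges.

\medskip
Let us check that $t_n$ is admissible. Suppose that $h$ has support in $|\xi|\leq r$. The terms with $r_j\leq2r$ have radius at most $2ar$. Only finitely many of them belong to the first sum, and the others are controlled by the estimate just obtained. If $r_j>2r$, then $t^{(j)}(h)=0$, and at most the pointlike term remains. By \eqref{L1} and \eqref{tay} its norm is bounded by $C\exp(r^{-\kappa'})\,\|h\|_{\theta'}$ for some $\kappa'$, and the number of such terms grows only logarithmically as $r\to0$. This establishes \eqref{adm}.

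\medskip
If $h$ vanishes near $0$, all $h_j$ vanish and \eqref{def} is a finite sum of the terms $t^{(j)}(h)$. Since the products $T(I)T(I^c)$ agree on overlaps, the operators $T_n$ defined by $t_n$ satisfy (ii). The prescribed values outside the diagonal are symmetric, so averaging $t_n$ over all permutations gives (i) without spoiling (ii).

\medskip
Next, let $U_n$ be the left hand side of (iii). It is symmetric and stems from an admissible map. On $C_J$ we can use (ii) to write
\[
T^*(I)\,T(I^c)=T^*(I\cap J^c)\;T^*(I\cap J)\;T(I^c\cap J)\;T(I^c\cap J^c).
\]
The sum over $I\cap J$ vanishes by (iii) in lower order. So $U_n$ vanishes outside the diagonal. It satisfies $U_n^*=(-1)^nU_n$, and it contains the $n$-th order only through $T_n+(-1)^nT_n^*$. Replacing $T_n$ by $T_n-U_n/2$, we therefore obtain (iii) while retaining admissibility, (i) and (ii).

\medskip
It remains to verify (iv). Let $\Oc\subset\Mc$ be open. Let $Z$ be an operator which leaves $D$ invariant together with its adjoint and commutes with all $\phi(G)$ localized in balls contained in $\Oc$. We claim that $Z$ commutes with $T_k(f)$ whenever $\supp f\subset\Oc^k$ and $k\leq n$. By a partition of unity we may assume that $\supp f$ is a small neighbourhood of some configuration. If that configuration lies on the diagonal, $T_k(f)$ is localized in a ball contained in $\Oc$. If not, $T_k$ factorizes there into terms of lower order, and the claim follows by induction on $k$ and continuity.

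Now let $\Oc_1$ and $\Oc_2$ be spacelike separated. We first apply the claim to $\Oc_1$, taking for $Z$ any $\phi(G)$ localized in a ball in $\Oc_2$. We then apply it to $\Oc_2$, taking $Z=T_k(f)$ with $\supp f\subset\Oc_1^k$. This gives (iv) and completes the proof of Theorem~1.

\medskip
We note that the cones and norms are invariant under spatial rotations. So one may also average over the rotation group in each step, together with the permutations. The resulting products are then rotation covariant.

\section{$S$-operators}

Given a system of time ordered products and a real $g\in\Tc(\Mc)$, we put
\[
S(g)\doteq1+\sum_{n\geq1}\frac{i^n}{n!}\,T_n(g^{\otimes n}).
\]
Here and below, test functions are regarded as formal power series without constant term in some auxiliary parameter. By (iii), $S(g)$ is unitary.

\medskip
As in \cite{EG}, the coefficients of $S(g)^{-1}S(g+h)$ are retarded products, and they have sharp causal supports. To see this, consider a configuration in which some of the points belonging to $g$ do not lie in the causal past of the points belonging to $h$. Let $J$ be the set of these points. The configuration lies in $C_J$, and the coefficient vanishes there by the computation made above for $U_n$. So $S(g)^{-1}S(g+h)$ does not change if $g$ is altered outside the causal past of $\supp h$. This is Bogoliubov's relation
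\begin{equation}\label{causal}
S(f+g+h)=S(f+g)\,S(g)^{-1}\,S(g+h),
\end{equation}
valid for arbitrary $g$ if $\supp f$ is later than $\supp h$. It is the input needed for the construction of interacting local nets in \cite{BrFr}. Thus causal perturbation theory can start from any Wightman theory, not only from a free one.

\medskip
We now turn to the dynamical relations of \cite{BF19}. Let $L$ be the Lagrangean of a classical scalar field $\varphi$ with standard kinetic term and potential $\sum_{k\leq N}g_k\varphi^k$, where the couplings are constant, $N\geq3$ and $g_N\neq0$. We consider functionals $F[\varphi]=\int\! dx\sum_{k<N}f_k(x)\varphi(x)^k$ and shifts $\psi$, all with coefficients in $\Tc$. We write
\[
F\cdot\psi\doteq F^\psi+\delta L(\psi),
\]
where $F^\psi[\varphi]=F[\varphi+\psi]$ and $\delta L(\psi)$ is the change of the action under the shift. This defines an action of the additive group of shifts. The dynamical relations hold, in their on-shell form, if the $S$-operators are invariant under it.

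\medskip\noindent
\textbf{Corollary:} \emph{For every hermitian scalar Wightman field and every such Lagrangean there exist unitary formal power series $S_L(F)$, for $F$ of degree less than $N$, which satisfy the causal and dynamical relations of \cite{BF19} and coincide with $S(f)$ for $F[\varphi]=\int f\varphi$.}

\medskip
For the proof, note that the coefficient of $\varphi^{N-1}$ in $F\cdot\psi$ is $f_{N-1}-Ng_N\psi$. So there is exactly one functional in the orbit of $F$ for which it vanishes. Let $c_F$ be the constant term of that functional and $J_F$ the coefficient of its linear term, and put $S_L(F)\doteq e^{ic_F}S(J_F)$. This is invariant under the shifts by construction. Both $J_F$ and the density of $c_F$ are polynomials in the $f_k$ and their derivatives at the same point. Hence they satisfy the additivity relation of local functionals, and $J_{F_1+F_3}-J_{F_3}$ has support in $\supp F_1$. The causal relation for $S_L$ thus follows from \eqref{causal}.

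\medskip
So, at the formal level and for these functionals, the relations of \cite{BF19} exclude no Wightman field. The corollary also shows where dynamical information has to enter. It must come from perturbations of the leading coupling $g_N$, or from further conditions on the composite fields.

\section{A theory without time ordered distributions}

We turn to the proof of Theorem 2, so $d=2$ in this section. We first derive from the existence of $T_2$ a bound which involves only the Wightman functions. Then we construct a field violating it.

\medskip
Fix real functions $u\in C_c^\infty(\Mc)$ with integral $1$ and $\zeta\in C_c^\infty(\RR)$, even and equal to $1$ near $0$. For $K\in\mathbb N$ we put
\begin{align*}
f_K(x,y)&\doteq u\big(\tfrac{x+y}2\big)\,(x^0-y^0)^{2K}\,\zeta(x^0-y^0)\,\zeta(x^1-y^1),\\
g_K(x,y)&\doteq-i\,\mathrm{sgn}(x^0-y^0)\,f_K(x,y).
\end{align*}
Suppose that $T_2$ has the properties listed in the theorem. The vector valued distributions $T_2\Omega$, $T_2^*\Omega$ and $\phi(x)\phi(y)\Omega$ have finite order on the common support of these functions. The function $f_K$ is a limit in $C^{2K-1}$ of functions vanishing near $x^0=y^0$. So for large $K$ the symmetric operator $X\doteq(T_2(f_K)-T_2(f_K)^*)/2i$ satisfies
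\[
X\Omega=\Phi_K\doteq\int\! dx\,dy\;g_K(x,y)\,\phi(x)\phi(y)\,\Omega .
\]

Let $\Oc$ be a fixed ball which is spacelike to all points occurring in the support of $f_K$. For real $h\in C_c^\infty(\Oc)$, the operator $B\doteq\phi(h)^2$ commutes with $X$. By the Cauchy-Schwarz inequality, the numbers $a_k\doteq\|X^kB^{n-k}\Omega\|^2$ satisfy $a_k^2\leq a_{k-1}a_{k+1}$. Hence $a_1\leq a_0^{1-1/n}a_n^{1/n}$. Since $|\langle B^{2n-1}\Omega,X\Omega\rangle|^2\leq a_0a_1$, we obtain
\begin{equation}\label{ratio}
R_K(h)\doteq\frac{|\langle B^{2n-1}\Omega,\Phi_K\rangle|}{\|B^n\Omega\|^{2-1/n}}\leq\|X^n\Omega\|^{1/n}.
\end{equation}
We take $n\doteq2K+3$ from now on. The right hand side of \eqref{ratio} does not depend on $h$. So it suffices to find a field for which $R_K$ is unbounded in $h$ for all sufficiently large $K$.

\medskip
Recall that the two-point function of the free field of mass $M$ is a Bessel function. For $M\geq1$ it is bounded by $c\,(1+\log^+(1/|x^2|))$, where $x^2$ is the Minkowski square. In particular, the Wightman functions of Wick polynomials in massive free fields, without derivatives, are locally integrable.

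\medskip
In a first step we make $R_K$ large with the help of a classical random variable. Let $\phi_0$ be a given Wick polynomial of this kind, possibly $0$. Let $\psi$ be an independent free field of large mass $M$. Let $v$ be an independent random variable which equals $M^n$ with probability $M^{-n^2}$ and vanishes otherwise. Its moments satisfy
\begin{equation}\label{mom}
\mathbb E[v^N]=M^{nN-n^2}\leq M^{N^2/4},\qquad N\geq1 ,
\end{equation}
with a bound which does not depend on $K$. We compute $R_K$ for the field $\phi_0+v\psi$, averaging all expectation values over $v$.

We fix $0\neq h_0\geq0$ in $C_c^\infty(\Oc)$ and take for $h$ the multiple of $\cos(Mx^0)\,h_0(x)$ with $\|\psi(h)\Omega\|=1$. Then $\sup|h|\leq cM^{1/2}$. So $\psi(h)$ is a standard Gaussian variable in the vacuum, while $\|\phi_0(h)^k\Omega\|\leq CM^{k/2}$. It follows that
\[
\mathbb E\,\|B^n\Omega\|^2\leq CM^{3n^2}.
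\]

For the numerator we expand $\Phi_K$ in powers of $v$. The coefficients of $v^0$ and $v^1$ are bounded in norm as $M\to\infty$. The coefficient of $v^2$ is the sum of a two-particle vector and a multiple $\tau_M\Omega$ of the vacuum. The two-particle vector has energy at least $2M$. Since $g_K$ is smooth in the center of mass variable, its norm decreases faster than any power of $M$. The number $\tau_M$ is the two-point function of $\psi$, integrated with $g_K$. The Fourier transform of $\mathrm{sgn}(t)\,t^{2K}\zeta(t)$ at large frequency $\omega$ has modulus $2\,(2K)!\,\omega^{-2K-1}$, up to rapidly decreasing terms. This gives
\[
|\tau_M|=(2K)!\,M^{-2K-2}\,(1+o(1)).
\]
So, on the event $v=M^n$, we have $\Phi_K=v^2\tau_M\Omega+O(v)$ and $\|B^{2n-1}\Omega\|\leq Cv^{4n-2}$. On this event the vacuum expectation value of $B^{2n-1}$ is $v^{4n-2}(c+o(1))$ with $c>0$. Since $1/v=o(\tau_M)$, the term containing $\tau_M$ dominates. The event $v=0$ contributes only $O(M^{2n})$. Thus the averaged numerator is at least $cM^{3n^2-2K-2}$, and
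\[
R_K(h)\geq c\,M^{3n/2-2K-2}\longrightarrow\infty\qquad\text{as }M\to\infty .
\]

At the same time, the added field $v\psi$ becomes small as a tempered distribution. Each two-point function of $\psi$ carries an energy of at least $M$. So for each $N$ there is a Schwartz norm, independent of $K$ and $M$, in whose dual norm the $N$-point function of $\psi$ is at most $C_NM^{-N^2}$. By \eqref{mom}, the $N$-point function of $v\psi$ tends to $0$ in this dual norm.

\medskip
In a second step we replace $v$ by a quantum field, keeping $M$ fixed. We use the fact that a very light scalar field in two dimensions contains an almost classical mode, which is familiar from scaling limits \cite{BV}. We realize $v$ as a function of a standard Gaussian variable. Since polynomials are dense in the Gaussian $L^p$-spaces, $p<\infty$, there is a real linear combination $\sum_kc_k\mathrm{He}_k$ of Hermite polynomials for which any given finite number of moments are as close to those of $v$ as we wish. Let $\chi$ be a further independent free field of small mass $m$, and put
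\[
V\doteq\sum_kc_k\,\eta^k:\!\chi^k\!:\,,\qquad\eta^2\doteq2\pi/\log(1/m).
\]
As $m\to0$, the two-point function of $\eta\chi$ tends to $1$ almost everywhere and stays bounded by $c\,(1+\log^+(1/|x^2|))$. By Wick's theorem and dominated convergence, the $N$-point function of $V\psi$ tends to that of $\psi$, multiplied by the $N$-th moment of $\sum_kc_k\mathrm{He}_k$. The convergence holds in $L^1$ with the weight $(1+|x|)^{-2N-1}$. We may assume that the Schwartz norms chosen above dominate the corresponding weighted supremum norms.

We have thus shown the following. Given $\phi_0$ and $K$, there is an independent Wick polynomial $V\psi$ such that $R_K(h)$ is as large as we wish for $\phi_0+V\psi$ and some $h$. At the same time, any finite number of Wightman functions of $V\psi$ are as small as we wish, in norms which were fixed beforehand.

\medskip
In the last step we iterate this and obtain fields $\phi_{\leq j}=\phi_1+\dots+\phi_j$ with independent summands. We regard them as acting on the infinite tensor product of the Fock spaces involved, taken with respect to their vacua. When $\phi_j$ is added, the vector valued distribution $\phi_{\leq j-1}(x_1)\cdots\phi_{\leq j-1}(x_N)\Omega$ changes by a sum of tensor products. Each of them contains at least one field $\phi_j$ and fewer than $N$ of the earlier fields. By induction on $N$ there are therefore Schwartz norms, independent of $j$, in whose dual norms these changes can be made arbitrarily small for any finite number of $N$. We require them to be at most $2^{-j}$ for $N\leq j$. For $K$ larger than some fixed $K_0$, the function $g_K$ is smooth enough to have finite norm in the case $N=2$.

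We pick a sequence $K_j$ in which each $K>K_0$ occurs infinitely often. We choose $\phi_j$ and $h_j$ such that $R_{K_j}(h_j)>j$ for the field $\phi_{\leq j}$. We choose all later summands so small that this inequality persists in the limit. The limit $\phi=\sum_j\phi_j$, restricted to the subspace it generates from $\Omega$, is a tempered, local and Poincar\'e covariant field satisfying the spectrum condition. Its vacuum is unique, since this is so in each factor. For this field, $R_K$ is unbounded for every $K>K_0$. In view of \eqref{ratio}, this proves Theorem~2.

\section{Summary and outlook}

We have shown that the Wightman axioms imply the existence of sharp time ordered products, provided one admits strictly localizable ultradistributions. In general they do not imply their existence as distributions. Thus Bogoliubov's causality condition, read order by order, adds nothing to locality and positivity of the energy, whereas the temperedness of the time ordered products is an independent assumption. The counterterms needed in the construction exist in every theory and are given by universal formulas in terms of the field.

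\medskip
Three questions remain. First, our counterterms single out a time direction. In renormalization theory for free fields, Lorentz covariance is restored by a cohomological argument in a finite dimensional space of counterterms. Here that space is in general infinite dimensional, and we do not know whether the argument can be adapted. Second, the counterexample makes use of the infrared fluctuations peculiar to two dimensions. We do not know whether there is such an example with unique vacuum in physical spacetime. Third, the exponents $\rho$ in our estimates are allowed to approach $1$ with increasing order, and we have no control on the convergence of the series. The passage to genuine unitaries, and hence to states on the dynamical C*-algebras, is not addressed by the present method.

\appendix
\section{Appendix}

In this appendix we prove the lemma of Sect.~3. The symbol $A_rF$ will be a Taylor polynomial of $F$, multiplied by an entire cutoff function of order at most $1/2$.

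We may assume $\sigma\leq1/4$ and $\|F\|_{r,\rho,\sigma}\leq1$, and we put $\sigma'\doteq\sigma/2$. We fix $K\geq2$ with $K(1-\rho)>1$ and $K\sigma>\kappa$. We then fix $\rho'<1$ with $\rho'>\max(\rho,1/2)$ and $K(1-\rho')<1$. With a constant $\Lambda\geq2$, to be chosen below, we put
\[
Q\doteq r^{-K},\qquad N\doteq\lceil\Lambda rQ\rceil\geq Q^{1/2},\qquad t\doteq|p|/Q,\qquad y\doteq e(p)/Q .
\]

\medskip
We begin with the cutoff function. Let $g\geq0$ be an even function in $\Tc(\RR)$ with integral $1$ and support in $(-1/2,1/2)$. Then $s(z)\doteq\widehat g(\sqrt z)^2$ is entire, $s(0)=1$, and $0\leq s\leq1$ on $\RR_+$. Let $\delta$ be the distance of $z$ from $\RR_+$. Since $|\im\sqrt z\,|^2\leq\delta$, relation \eqref{PW} gives
\[
|s(z)|\leq c\,\exp\big(\delta^{1/2}-|z|^{1/4}\big).
\]
In particular, $s'$ is bounded for $\delta\leq1$. So $|s|+|1-s|$ is at most $1+c\,\delta$ for $\delta\leq1$, and at most $\exp(c\,\delta^{1/2})$ otherwise. In both cases
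\[
|s|+|1-s|\leq\exp(c\,\delta^{\rho'}).
\]
The linear form $\ell(p)\doteq q_1^0+\dots+q_n^0$ satisfies $\ell(p)\geq|p|/c$ on $\Gamma_n$. Hence for $z\doteq\ell(p)/Q$ one has $\delta\leq cy$ and $t/c-cy\leq|z|\leq ct$. We define
\[
m(p)\doteq\sum_{k=N}^{2N}\binom{2N}{k}\,s(z)^k\,\big(1-s(z)\big)^{2N-k},
\]
which is the tail of a binomial distribution, as in Bernstein's proof of the Weierstrass theorem. The function $1-m$ is the sum of the remaining terms $k<N$. Both $|m|$ and $|1-m|$ are bounded by $(|s|+|1-s|)^{2N}$. Moreover,
\[
|m|\leq\big(4\,|s|\,(|s|+|1-s|)\big)^N,\qquad|1-m|\leq\big(4\,|1-s|\,(|s|+|1-s|)\big)^N .
\]
So there are constants $c_1,t_0>0$, independent of $\Lambda$ and $r$, such that with $E\doteq c_1Ny^{\rho'}$
\begin{align}
|m|,\ |1-m|&\leq\exp(E),\label{m1}\\
|m|&\leq\exp\big(E+c_1N-Nt^{1/4}/c_1\big),\label{m2}\\
|1-m|&\leq\exp(-N)\qquad\text{if }t\leq t_0 .\label{m3}
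\end{align}
We choose $t_1\geq\max(1,t_0)$ so large that $c_1+2+\log(1+t)\leq t^{1/4}/2c_1$ for $t\geq t_1$, and we put $\Lambda\doteq2\mathrm e^2t_1$. Since $NQ^{-\rho'}\leq2\Lambda\,r^{1-K(1-\rho')}$ tends to $0$ with $r$, we have for small $r$
\begin{equation}\label{E}
E\leq\tfrac12\,e(p)^{\rho'}.
\end{equation}

\medskip
Next, let $P$ be the Taylor polynomial of $F$ at $0$ of degree less than $N$, and let $R\doteq N/2r\geq\mathrm e^2t_1Q$. Because of $K(1-\rho)>1$ we have $R^\rho\leq rR$. Hence $|F|\leq\exp(rR+R^\rho)\leq\exp(N)$ for $|p|\leq R$. By Cauchy's estimate, the homogeneous part of $F$ of degree $k$ is bounded by $\exp(N)\,(|p|/R)^k$. It follows that
\begin{equation}\label{P}
|P|\leq\exp(2N)\,(1+t)^N\quad\text{for all }p,\qquad|F-P|\leq2\exp(-N)\quad\text{if }t\leq t_1 .
\end{equation}

We define $A_rF\doteq Pm$, which is linear in $F$. Since $Nt^{1/4}\geq|p|^{1/4}$, relations \eqref{m2} and \eqref{P} give
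\begin{equation}\label{A}
|A_rF|\leq\exp\big(E+cN-|p|^{1/4}/2c_1\big),
\end{equation}
where the term $cN$ can be omitted if $t\geq t_1$. For small $r$ one has $cN\leq Q=r^{-K}$. Together with \eqref{E}, this proves \eqref{L1}.

\medskip
For the proof of \eqref{L2} we use $r^{-\kappa}=Q^{\kappa/K}$ with $\kappa/K<\sigma\leq1/4$. It implies that, for small $r$,
\begin{align}
N&\geq|p|^{\sigma'}+r^{-\kappa}&&\text{if }t\leq t_1,\label{a}\\
\min\big(|p|^\sigma,\ |p|^{1/4}/2c_1\big)&\geq|p|^{\sigma'}+r^{-\kappa}&&\text{if }t\geq t_0 .\label{b}
\end{align}
For $t\leq t_1$ we write $F-A_rF=F(1-m)+(F-P)m$. By \eqref{m1} and \eqref{P}, the second term is at most $2\exp(E-N)$, and \eqref{a} applies to it. If $t\leq t_0$, the first term is at most $|F|\exp(-N)$ by \eqref{m3}, and \eqref{a} applies again. If $t_0\leq t\leq t_1$, the first term is at most $|F|\exp(E)$, and we apply \eqref{b} to the factor $\exp(-|p|^\sigma)$ in the bound for $F$. Finally, for $t\geq t_1$ we estimate $F$ and $A_rF$ separately, using \eqref{A} and \eqref{b}. In all cases we obtain
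\[
|F-A_rF|\leq3\exp\big(r\,|\im p|+e(p)^\rho+E-|p|^{\sigma'}-r^{-\kappa}\big).
\]
By \eqref{E}, $e(p)^\rho+E\leq e(p)^{\rho'}+c$. This gives \eqref{L2} and completes the proof of the lemma.

\end{document}
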